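\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Existence and non-existence of relativistic stars\\ in $f(T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which $f(T)$ theories admit relativistic stars at every central pressure. By a star we mean a static perfect fluid ball with a prescribed equation of state, a regular centre, a finite radius and an asymptotically flat vacuum exterior, in the standard non-diagonal tetrad. The function $f$ is arbitrary, apart from being $C^2$ with $f(0)=0$ and $f_T(0)=1$. The answer depends on one number $\rho_*$, the supremum of $f/2-Tf_T$ over the interval of negative $T$ adjoining $T=0$ on which $f_T+2Tf_{TT}>0$. If $\rho_*=\infty$, there is exactly one star for each central pressure, and its mass is positive. If $\rho_*<\infty$, stars exist below an explicit threshold and, under a mild stiffness condition, do not exist above a second one. For convex $f$ the threshold which is valid for all equations of state is exactly $p_c=3\rho_*$. For $f=T+\alpha T^2$ with $\alpha>0$ this is $p_c=c^4/(64\pi G\alpha)$, while for $\alpha\le0$ there is no threshold.
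\end{abstract}

\section{Introduction}

Many modifications of general relativity were designed for cosmology. To be viable they must also describe compact objects, and the first question is whether their field equations have stellar solutions at all. In general relativity this is settled. Rendall and Schmidt~\cite{RS} proved that an equation of state and a central pressure determine a unique static and spherically symmetric solution, and conditions for its radius to be finite are known~\cite{Makino,HRU,RR}.

General relativity can be written in terms of a tetrad and its torsion, with the torsion scalar $T$ as the Lagrangian. Replacing $T$ by a function $f(T)$ gives a different theory whose equations are still of second order~\cite{FF,BF}, see~\cite{review} for a review. These equations depend on the tetrad and not only on the metric. In spherical symmetry the standard choice is a non-diagonal tetrad~\cite{BMT,TB}, which is also the one used in the covariant formulation~\cite{KS}.

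Relativistic stars were first claimed to be absent from this theory~\cite{DY}. B\"ohmer, Mussa and Tamanini~\cite{BMT} answered this by constructing exact perfect fluid solutions. Their equations of state are not prescribed, their solutions with non-constant $T$ are singular at the centre, and none is joined to an asymptotically flat exterior. Further special solutions have been found since, see for instance~\cite{review,Landry}.

Complete stars with a given equation of state have been studied numerically, mostly for $f=T+\alpha T^2$. Iliji\'c and Sossich~\cite{IS} computed polytropes and found that their procedure stops converging at large central pressure for both signs of $\alpha$. Fortes and de Araujo~\cite{FA} met no such limit for $\alpha<0$. For $\alpha>0$, Lin, Chen and Zhai~\cite{LCZ} observed a breakdown at nearly the same central pressure for four neutron star equations of state. The exterior is not Schwarzschild~\cite{DI}, and masses have been read off from its numerical integration~\cite{AF,ORL}. To our knowledge it has not been proved, for a nonlinear $f$ in this tetrad, that such stars exist, nor that the numerical breakdown reflects a real absence of solutions.

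In this paper we prove both statements, for general $f$ and without assuming that the theory is close to general relativity. The main step is to bound the torsion throughout the star by the central density or pressure alone. The quantity which obeys these bounds is the function of $T$ that appears in the Friedmann equation. We obtain existence and uniqueness in Theorem~\ref{th:yes} and non-existence in Theorem~\ref{th:no}. Together they give a necessary and sufficient condition on $f$, and a sharp pressure threshold, in Theorem~\ref{th:iff}.

\section{$f(T)$ gravity and static stars}

\subsection{Action and limiting density}

We use units with $c=8\pi G=1$. The tetrad $e^i{}_\mu$, with determinant $e$, defines the metric $g_{\mu\nu}=\eta_{ij}e^i{}_\mu e^j{}_\nu$ of signature $(+,-,-,-)$ and the torsion $T^\sigma{}_{\mu\nu}=e_i{}^\sigma(\partial_\mu e^i{}_\nu-\partial_\nu e^i{}_\mu)$. The torsion scalar and the action are
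\begin{align}
T&=\tfrac14T^{\sigma\mu\nu}T_{\sigma\mu\nu}+\tfrac12T^{\sigma\mu\nu}T_{\nu\mu\sigma}-T^\sigma{}_{\sigma\mu}T^\nu{}_\nu{}^\mu\,,\\
S&=\frac12\int e\,f(T)\,d^4x+S_{\rm matter}\,.
\end{align}
Throughout, $f$ is $C^2$ on an open interval containing $0$, with $f(0)=0$ and $f_T(0)=1$.

Only $T\le0$ will occur, so we put $\tau=-T/2$ and define the following functions of $\tau$:
\begin{align}
\phi=-\frac f2\,,\qquad F=\phi_\tau=f_T\,,\qquad E=2\tau F-\phi=\frac f2-Tf_T\,,\qquad \sigma=\tau F^2\,.
\end{align}
They satisfy
\begin{align}
E_\tau=f_T+2Tf_{TT}\,,\qquad \sigma_\tau=FE_\tau\,,\qquad (\sqrt\tau F)_\tau=\frac{E_\tau}{2\sqrt\tau}\,.
\label{ident}
\end{align}
Let $[0,\tau_*)$ be the largest interval on which $E$ is defined and $E_\tau>0$. We call
\begin{align}
\rho_*=\lim_{\tau\to\tau_*}E(\tau)\in(0,\infty]
\end{align}
the limiting density of the theory. The name comes from cosmology, where $T=-6H^2$ and the flat Friedmann equation is $\rho=E(3H^2)$~\cite{BF}.

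By~(\ref{ident}), the functions $F$, $\phi$ and $E$ are positive on $(0,\tau_*)$. Moreover $\sigma(\tau)$ has a $C^1$ inverse on this interval and near $\tau=0$. In this range we may therefore regard $\tau$, $F$, $\phi$ and $E$ as $C^1$ functions of $\sigma$.

\subsection{Field equations and the radial constraint}

Let $n^j$, $j=1,2,3$, be the unit radial vector and $l$ the proper distance from the centre. The non-diagonal tetrad of~\cite{BMT} and its metric are
\begin{align}
e^0=N\,dt\,,\quad e^j=n^j\,dl+R\,dn^j\,,\qquad g=N^2dt^2-dl^2-R^2d\Omega^2\,,
\label{tetrad}
\end{align}
where $N$ and $R$ depend on $l$. We do not use $R$ as a coordinate because it need not be monotonic, see Section~\ref{sec:throat}. With a prime denoting $d/dl$, put
\begin{align}
x=\frac{1-R'}{R}\,,\qquad \nu=\frac{N'}{N}\,,\qquad y=\nu-x\,.
\end{align}
The torsion scalar is given by
\begin{align}
\tau=x^2+2xy=\nu^2-y^2\,.
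\label{tau}
\end{align}
The temporal, radial and angular field equations and the conservation equation, derived in Section~4 of~\cite{BMT}, take the form
\begin{align}
(NR^2Fx)'&=\tfrac12NR^2(\rho+\phi)\,,\label{ft}\\
2Fy/R&=p+E\,,\label{fr}\\
(RFy)'&=R\,(p-\phi-Fy^2)\,,\label{fa}\\
p'&=-(\rho+p)\nu\,.\label{cons}
\end{align}
The other components vanish identically. In~\cite{BMT} the matter terms are printed with the opposite overall sign. Ours is fixed, as in~\cite{IS}, by requiring Einstein's equations for $f=T$. As a check,~(\ref{ft}) and~(\ref{fa}) are the Euler--Lagrange equations of $NR^2(p-\phi)$ with $dp/dN=-(\rho+p)/N$, and~(\ref{fr}) states that the energy of this Lagrangian vanishes.

Equation~(\ref{fr}) is thus a constraint. Since $\sigma=(Fx)^2+2(Fx)(Fy)$ and $dE=d\sigma/F$, we have $E'=2\nu(Fx)'+2x(Fy)'$. Inserting~(\ref{ft}),~(\ref{fa}) and~(\ref{cons}) gives
\begin{align}
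\bigl[NR^2\,(2Fy/R-p-E)\bigr]'=0\,.
\label{prop}
\end{align}
The bracket vanishes at a regular centre, so~(\ref{fr}) follows from the other three equations.

\subsection{Equation of state and boundary conditions}
\label{sec:def}

An \emph{equation of state} will mean a positive, non-decreasing, locally Lipschitz function $\rho(p)$ on $p>0$ such that
\begin{align}
\liminf_{p\to0}\,\rho(p)\,p^{-3/4}>0\,.
\label{low}
\end{align}
This includes incompressible matter, the bag model, the degenerate Fermi gas and polytropes of index at most $3$. Some restriction at low pressure is needed for a finite radius even in Newtonian gravity.

A \emph{star} of central pressure $p_c>0$ is a solution of~(\ref{ft})--(\ref{cons}) on $0\le l<\infty$ with the following properties.
\begin{enumerate}
\item[(i)] $N$ and $R$ are $C^1$ and positive for $l>0$, with $N(0)=1$ and $R(0)=0$. The functions $x$ and $\nu$ are locally Lipschitz on $[0,\infty)$ and vanish at $l=0$.
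\item[(ii)] The pressure is Lipschitz with $p(0)=p_c$. For some finite $l_s$ we have $p>0$ and $\rho=\rho(p)$ on $[0,l_s)$, while $\rho=p=0$ for $l\ge l_s$.
\item[(iii)] As $l\to\infty$ we have $R\to\infty$ and, for some constants $m$ and $N_\infty>0$,
\begin{align}
\frac{N^2}{N_\infty^2}=1-\frac{2m}{R}+O(R^{-2})\,,\qquad R'^2=1-\frac{2m}R+O(R^{-2})\,.
\label{flat}
\end{align}
\end{enumerate}
The equations are required to hold almost everywhere, and $N(0)=1$ only fixes the unit of time. Condition (i) makes torsion and curvature locally bounded, including at the centre. It excludes a surface layer but allows the density to jump at the surface. The mass is $M=m/G=8\pi m$, and we write $\rho_c=\rho(p_c)$.

By~(\ref{low}) the enthalpy $h(p)=\int_0^p dp/(\rho+p)$ is finite. With $s=\ln N$ and $h_c=h(p_c)$, equation~(\ref{cons}) gives $h=h_c-s$ inside the fluid. Hence $p$ and $\rho$ are known non-increasing functions of $s$, which we extend by zero to $s\ge h_c$. Both are Lipschitz near $s=0$. They are continuous except for a possible jump of $\rho$ at $h_c$.

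\section{Solutions with a regular centre}

\subsection{The maximal solution}

We introduce
\begin{align}
a=\frac{2Fx}{R}\,,\qquad q=\frac{2Fy}{R}\,,\qquad\text{so that}\qquad \sigma=\tfrac14R^2a(a+2q)\,.
\end{align}
For a star, (i) implies that $R=l+O(l^3)$, $s=O(l^2)$, and that $a$ and $q$ are bounded near the centre. The definitions of $x$ and $\nu$, together with~(\ref{ft}) and~(\ref{fa}), become
\begin{align}
R&=l-\int_0^l\frac{R^2a}{2F}\,,& a&=\frac{e^{-s}}{R^3}\int_0^l e^sR^2(\rho+\phi)\,,\nonumber\\
s&=\int_0^l\frac{R(a+q)}{2F}\,,& q&=\frac1{R^2}\int_0^l\Bigl(2R(p-\phi)-\frac{R^3q^2}{2F}\Bigr)\,.
\label{int}
\end{align}
Here $F$ and $\phi$ are functions of $\sigma$, while $\rho$ and $p$ are functions of $s$. In particular
\begin{align}
a(0)=\rho_c/3\,,\qquad q(0)=p_c\,,\qquad E|_{l=0}=0\,.
\end{align}

Write $R=lr$ and consider continuous functions $(r,s,a,q)$ on $[0,\delta]$ with
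\begin{align*}
|r-1|\le\delta\,,\qquad |s|\le\delta\,,\qquad |a-\rho_c/3|\le1\,,\qquad |q-p_c|\le1\,.
\end{align*}
The right-hand sides of~(\ref{int}) define a map on this set. The new $r-1$ and $s$ are $O(\delta^2)$, with Lipschitz constants $O(\delta^2)$ in the supremum norm. The new $a-\rho_c/3$ and $q-p_c$ are $O(\delta)$, with Lipschitz constants $O(1)$ in $(r,s)$ and $O(\delta^2)$ in $(a,q)$. For small $\delta$ the map therefore preserves the set and is a contraction in the norm $\delta^{-1}(\|r\|+\|s\|)+\|a\|+\|q\|$. Its fixed point solves all field equations, by~(\ref{prop}). Any star belongs to this set for small $\delta$, and so agrees with the fixed point.

For small $l>0$ the solution lies in the region
\begin{align}
R>0\,,\qquad a>0\,,\qquad q>0\,,\qquad \tau<\tau_*\,.
\label{region}
\end{align}
There $x$, $y$ and $\nu=s'$ are positive, so $s$ can serve as the independent variable. The equations for $(l,R,a,q)$ then have right-hand sides which are $C^1$ in the unknowns and piecewise continuous in $s$. The solution thus extends uniquely, also across the surface, to a largest interval $[0,L)$ such that~(\ref{region}) holds for $0<l<L$. We call it the \emph{maximal solution}. Any star of central pressure $p_c$ coincides with it on $[0,L)$.

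By~(\ref{ft}) and~(\ref{fa}), $(Fx)'$ and $(Fy)'$ are locally bounded on $[0,L)$. Hence $\sigma$, $F$, $x$ and $\nu$ are locally Lipschitz there, as (i) requires.

\subsection{Field equations II}

The rest of this section concerns the maximal solution. Using $R'=1-Rx$, $\phi=2\tau F-E$, $qx=ay$ and the constraint $q=p+E$, we can write~(\ref{ft}) and~(\ref{fa}) as
\begin{align}
a'=\frac{\rho-E-3a}{R}+a(\nu+2x)\,,\qquad q'=-(a+q)\nu-ax\,.
\end{align}
Let a dot denote $d/ds$, and put
\begin{align}
b=a+2q\,,\quad \theta=\frac x\nu=\frac{a}{a+q}\,,\quad \omega=\frac1{R\nu}=\frac{\theta b}{2\tau F}\,,\quad D=3a+E-\rho\,.
\label{defs}
\end{align}
Note that $0<\theta<1$ and $\omega>0$. Since $\dot p=-(\rho+p)$, we obtain
\begin{align}
\dot a&=-\omega D+(1+2\theta)a\,,\label{adot}\\
\dot q&=-q-(1+\theta)a\,,\label{qdot}\\
\dot E&=\rho-E-(1+\theta)a\,,\label{Edot}\\
\dot b&=-\omega D-b\,.\label{bdot}
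\end{align}
The function $f$ now enters only through the positive coefficient $\omega$. This is why estimates valid for all $f$ are possible.

We shall use the following comparison principle twice. \emph{Let $Z(s)$ be continuous for $s\ge0$ and locally Lipschitz for $s>0$. If $Z(0)=\rho_c$ and $\dot Z\ge0$ wherever $Z<\rho$, then $Z\ge\rho$ everywhere.} Indeed, suppose that $Z(s_1)<\rho(s_1)$, and let $s_0$ be the last point before $s_1$ with $Z(s_0)\ge\rho(s_1)$. On $(s_0,s_1]$ we have $Z<\rho(s_1)\le\rho$. So $Z$ does not decrease there, which is a contradiction.

Equations~(\ref{adot}) and~(\ref{Edot}) give
\begin{align}
3\dot a+\dot E=-(1+3\omega)D+5(1+\theta)a\,,
\end{align}
which is positive wherever $D<0$. The principle applies to $Z=3a+E$ and shows that $D\ge0$. Then $\dot a\le3a$ and $\dot b<0$, so that
\begin{align}
D\ge0\,,\qquad a\le\tfrac13\rho_c\,e^{3s}\,,\qquad b\le\tfrac13\rho_c+2p_c\,.
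\label{D}
\end{align}

\subsection{Torsion bounds for arbitrary $f$}

By~(\ref{Edot}) we have $\dot E\le\rho_c-E$ in the fluid and $\dot E<0$ in the vacuum. Therefore
\begin{align}
\sup E\le\rho_c\,(1-e^{-h_c})<\rho_c\,.
\label{bound1}
\end{align}

There is also a bound in terms of the pressure. The inequality $D\ge0$ is the same as $\rho+p\le3a+q$. Let $\lambda=(\sqrt5-1)/2$, so that $\lambda^2=1-\lambda$. From~(\ref{qdot}) we find
\begin{align}
-\dot q-\lambda(3a+q)=\frac{(2-3\lambda)a^2+(2-4\lambda)aq+(1-\lambda)q^2}{a+q}=\frac{\lambda^2(\lambda a-q)^2}{a+q}\,.
\end{align}
Thus $\dot q\le\lambda\dot p$, and $\dot E=\dot q-\dot p\le-\lambda^2\dot p$. Integration from the centre yields
\begin{align}
\sup E\le\frac{3-\sqrt5}{2}\,p_c\,.
\label{bound2}
\end{align}

\subsection{Solutions with $f\le Tf_T$}

We now improve the constant in~(\ref{bound2}) to its optimal value, assuming that
\begin{align}
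f\le Tf_T\qquad\text{for }-2\tau_*<T\le0\,.
\label{convex}
\end{align}
This holds whenever $f$ is convex on that interval, and it is equivalent to $\tau F\ge E$.

Put $w=E/b$ and $K=\rho-(1+\theta)a$. Since $E\le q$, we have $0<w<1/2$ for $s>0$. By~(\ref{defs}), assumption~(\ref{convex}) gives $\omega\le\theta/(2w)$. Equations~(\ref{Edot}) and~(\ref{bdot}) imply
\begin{align}
\dot w=\frac{K+w\omega D}{b}\ge\frac Kb\,.
\label{wdot}
\end{align}
In the next two computations we use
\begin{align}
b=\frac{2-\theta}{\theta}\,a\,,\qquad E=wb\,,\qquad p=\frac{1-\theta}{\theta}\,a-wb\,.
\label{subs}
\end{align}

First consider $Z=3a(1-w)$. In general relativity this is the mean density inside the radius $R$, which is central to Buchdahl's argument~\cite{Buchdahl}. Its derivative is given by
\begin{align}
\tfrac13\dot Z=(1-w)(1+2\theta)a-\frac abK-\omega D\Bigl(1-w+\frac{aw}{b}\Bigr)\,.
\end{align}
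As $D\ge0$, we get a lower bound by replacing $\omega$ with $\theta/(2w)$. With~(\ref{subs}) this bound simplifies to
\begin{align}
\tfrac13\dot Z\ge\frac{\theta(1-2w)}{2w}\,(\rho-Z)\,.
\end{align}
The comparison principle shows that $\rho\le Z$.

Next consider $V=3E+(1-2w)p$, which satisfies $V(0)=p_c$ and $V\ge3E$. By~(\ref{wdot}),
\begin{align}
\dot V\le3(K-E)-(1-2w)(\rho+p)-\frac{2pK}{b}\,.
\end{align}
The coefficient of $\rho$ on the right is $2+2w-2p/b$, which is positive because $2p<b$. We may therefore replace $\rho$ by $Z$. Then $K$ becomes $(2-\theta-3w)a$, and~(\ref{subs}) gives
\begin{align}
\frac{\dot V}{a}&\le-(1+2w)\frac{(1-\theta)^2}{\theta}+\frac{6w(1-\theta)}{2-\theta}-\Bigl(10+\frac4\theta\Bigr)w^2\nonumber\\
&\le-(1-\theta)^2+6w(1-\theta)-14w^2=-(1-\theta-3w)^2-5w^2\,.
\end{align}
Hence $V$ is strictly decreasing. Since $E$ tends to zero at the centre, we conclude that
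\begin{align}
\sup E<\frac{p_c}{3}\,.
\label{bound3}
\end{align}
In Newtonian gravity $E$ is the square of the gravitational acceleration, and~(\ref{bound3}) corresponds to the classical inequality $p_c\ge3GM^2/(8\pi R^4)$, see~\cite{Chandra}.

\section{Solutions with bounded torsion}
\label{sec:global}

We now show that the maximal solution is a star whenever $\sup E<\rho_*$. In this case $\tau\le\tau_1$ for some $\tau_1<\tau_*$, so $F$, $E/\tau$ and $\phi/E$ lie between positive constants. In this section $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Extension to all distances}

Suppose that $L<\infty$, and consider $L/2\le l<L$. From~(\ref{tau}) we have $0<x\le\sqrt{\tau_1}$, and therefore
\begin{align}
1-\sqrt{\tau_1}\,R\le R'<1\,.
\end{align}
Thus $R\le l$, and $R$ stays away from zero. It follows that $a=2Fx/R$ is bounded. By~(\ref{qdot}) we have $q\le p_c$, so $y$, $\nu$ and $s$ are bounded too.

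By~(\ref{ft}) the quantity $\mu=NR^2Fx$ is increasing. Hence $x\ge c$ and $a\ge c$, and also $q\ge E\ge c\,x^2$. The solution remains in a compact part of the region~(\ref{region}) and can be continued beyond $L$. This contradiction proves that $L=\infty$.

\subsection{Finiteness of the radius}

We adapt the argument of Ramming and Rein~\cite{RR}. Suppose that the pressure never vanishes, so that $h=h_c-s$ is positive and decreasing for all $l$. Then $1\le N\le e^{h_c}$. Moreover $(NR)'=N(1+Ry)\ge1$, and so $cl\le R\le l$. Condition~(\ref{low}) gives $\rho\ge cp^{3/4}$ on $(0,p_c]$, whence $h\le Cp^{1/4}$ and $\rho\ge ch^3$. From~(\ref{ft}) and $\nu\ge x$ we obtain
\begin{align}
\mu'\ge c\,l^2h^3\,,\qquad -h'\ge\frac{c\,\mu}{l^2}\,.
\label{finite}
\end{align}

The first inequality implies $\mu\ge cl^3h^3$. The second then gives $(h^{-2})'\ge cl$, and so $h\le C/l$. On the other hand, integrating the second inequality from $l$ to infinity gives $h\ge c\mu/l$, because $\mu$ increases. Hence $\mu$ is bounded, and $h\ge c/l$ for $l\ge1$. But now~(\ref{finite}) yields $\mu'\ge c/l$, which makes $\mu$ unbounded. The pressure must therefore vanish at a finite distance $l_s$.

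\subsection{The vacuum exterior}

For $l>l_s$ the constraint reads $R^2E=2RFy$. Equation~(\ref{fa}) then becomes
\begin{align}
\bigl(\ln (R^2E)\bigr)'=-\frac{2\phi}{RE}-y\le-\frac{2\gamma}{l}
\label{ext}
\end{align}
for some $0<\gamma\le1$. Thus $R^2\tau$ and $Ry$ are $O(l^{-2\gamma})$, and $Rx\le R\sqrt\tau=O(l^{-\gamma})$. In particular $R'\to1$ and $R/l\to1$. Adding $2R'/R$ to the equality in~(\ref{ext}) gives
\begin{align}
\bigl(\ln (R^4E)\bigr)'=\frac2R\Bigl(1-\frac\phi E\Bigr)-2x-y\,.
\label{ext2}
\end{align}
Since $\phi/E=1+O(\tau)$, the right-hand side is $O(l^{-1-\gamma})$ and hence integrable. So $R^4E\to m^2$ for some $m>0$.

It follows that $x=O(R^{-2})$ and $y=O(R^{-3})$. Inserting this into~(\ref{ext2}) gives $R^4\tau=m^2+O(R^{-1})$. By~(\ref{tau}), both $x$ and $\nu$ equal $m/R^2+O(R^{-3})$, which implies~(\ref{flat}). The maximal solution is therefore a star, and it is the only one. Finally $\mu\to N_\infty m$, so the mass is obtained by integrating~(\ref{ft}).

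Together with the bounds~(\ref{bound1}),~(\ref{bound2}) and~(\ref{bound3}), this proves our first result.

\begin{theorem}
\label{th:yes}
Let an equation of state and a central pressure $p_c>0$ be given. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\rho_c\le\rho_*$;
\item[(b)] $p_c<\frac12(3+\sqrt5)\,\rho_*$;
\item[(c)] $p_c\le3\rho_*$ and $f$ satisfies~(\ref{convex}).
\end{enumerate}
Then there is exactly one star of central pressure $p_c$. Its torsion scalar is negative for $l>0$ and tends to zero at the centre and at infinity. Its mass is finite and positive,
\begin{align}
M=\frac{4\pi}{N_\infty}\int_0^\infty NR^2\Bigl(\rho-\frac f2\Bigr)dl\,.
\end{align}
\end{theorem}

\section{Solutions with large central pressure}

\subsection{An obstruction}
\label{sec:obs}

We next bound the torsion from below. For a constant $E_0>0$ define the decreasing function
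\begin{align}
\Lambda(s)=\rho(s)-\tfrac23\rho_c\,e^{3s}-E_0\,,
\end{align}
which is known once the equation of state and $p_c$ are given. Suppose that for some $s_1>0$
\begin{align}
\Lambda(s_1)>0\,,\qquad \int_0^{s_1}\Lambda\,ds>E_0\,.
\label{crit}
\end{align}
The first condition implies $s_1<h_c$. As long as $s\le s_1$ and $E\le E_0$, equations~(\ref{Edot}) and~(\ref{D}) give
\begin{align}
\dot E\ge\Lambda(s)\ge\Lambda(s_1)>0\,.
\label{growth}
\end{align}
By the second condition, the maximal solution cannot reach $s=s_1$ unless $E$ first reaches $E_0$.

Now let $\rho_*<\infty$ and let~(\ref{crit}) hold with $E_0=\rho_*$. We claim that there is no star. Suppose there is one. It agrees with the maximal solution on $[0,L)$, where $E<\rho_*$ and hence $s<s_1$. Since the star does reach $s=h_c$, the length $L$ is finite. Its value of $\tau$ at $l=L$ must be $\tau_*$, for otherwise Section~\ref{sec:global} would give $L=\infty$.

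Thus $-2\tau_*$ belongs to the domain of $f$, and $E_\tau(\tau_*)=0$ by the definition of $\tau_*$. Because $\tau$ is locally Lipschitz in $l$, this implies
\begin{align}
\rho_*-E=o(L-l)\qquad\text{as }l\to L\,.
\end{align}
However,~(\ref{tau}) and~(\ref{growth}) give $E'=\nu\dot E\ge\sqrt\tau\,\Lambda(s_1)$, which stays away from zero as $l\to L$. This contradiction proves the claim. The argument uses neither the behaviour of $f$ beyond $\tau_*$ nor the condition at infinity.

\subsection{Bag model matter}

Let $\rho=\rho_0+3p$ with $\rho_0>0$, which is a causal equation of state. Fix any $p_c>3E_0$ and let $\rho_0\to\infty$. Then $h_c=(1+o(1))\,p_c/\rho_0$, and $\Lambda=(\frac13+o(1))\rho_0$ uniformly on $[0,h_c)$. The integral of $\Lambda$ over this interval tends to $p_c/3>E_0$. Hence~(\ref{crit}) holds for all large $\rho_0$, with $s_1$ slightly below $h_c$.

\subsection{General matter}

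For a fixed equation of state we assume that, for some $k\ge1$,
\begin{align}
\rho(p)\ge\rho_c\,(p/p_c)^k\qquad\text{for }\tfrac23p_c\le p\le p_c\,.
\label{stiff}
\end{align}
This holds if $\rho/p^k$ is non-increasing in that range. For the examples listed in Section~\ref{sec:def} one can take $k=1$.

Put $\kappa=k(1+\rho_c/p_c)+12/5$ and consider $0\le s\le1/(3\kappa)$. The conservation equation gives
\begin{align}
\frac p{p_c}\ge1-\Bigl(1+\frac{\rho_c}{p_c}\Bigr)s>\frac23\,.
\end{align}
Also $s<1/10$, so that $e^{3s}\le1+18s/5$. From~(\ref{stiff}) and Bernoulli's inequality we find
\begin{align}
\Lambda(s)\ge\tfrac13\rho_c-E_0-\kappa\rho_c\,s\,.
\end{align}
If $\rho_c>3E_0$, the right-hand side is positive up to a zero $s_2<1/(3\kappa)$. Its integral from $0$ to $s_2$ is
\begin{align}
\frac{(\rho_c/3-E_0)^2}{2\kappa\rho_c}>\frac{\rho_c-6E_0}{18\kappa}\,.
\end{align}
Therefore~(\ref{crit}) holds, with $s_1$ slightly below $s_2$, whenever $\rho_c\ge(18\kappa+6)E_0$. For this it is enough that
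\begin{align}
\frac{18k}{p_c}+\frac{18k+50}{\rho_c}\le\frac1{E_0}\,.
\label{large}
\end{align}

Taking $E_0=\rho_*$, we have proved the following.

\begin{theorem}
\label{th:no}
Let $\rho_*<\infty$.
\begin{enumerate}
\item[(a)] For each $p_c>3\rho_*$, the equation of state $\rho=\rho_0+3p$ admits no star of central pressure $p_c$ when $\rho_0$ is sufficiently large.
\item[(b)] If~(\ref{stiff}) holds and $18k/p_c+(18k+50)/\rho_c\le1/\rho_*$, there is no star of central pressure $p_c$.
\end{enumerate}
\end{theorem}

For example, let $\rho/p$ be non-increasing. Then for every $f$ a star exists if $\min(\rho_c,p_c)\le\rho_*$, and none exists if $\min(\rho_c,p_c)\ge86\rho_*$. Theorems~\ref{th:yes} and~\ref{th:no} combine directly to give our main result.

\begin{theorem}
\label{th:iff}
Let $f$ be $C^2$ on an open interval containing $0$, with $f(0)=0$ and $f_T(0)=1$.
\begin{enumerate}
\item[(a)] Fix an equation of state for which $\rho$ is unbounded and $\rho/p^k$ is non-increasing at large $p$, for some $k\ge1$. Stars exist at every central pressure if and only if $\rho_*=\infty$.
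\item[(b)] Suppose that $f$ satisfies~(\ref{convex}), as every convex $f$ does. A star of central pressure $p_c$ exists for every equation of state if and only if $p_c\le3\rho_*$.
\end{enumerate}
\end{theorem}

\section{Solutions for specific models}

\subsection{The quadratic model}

For $f=T+\alpha T^2$ we have $E=\tau-6\alpha\tau^2$. If $\alpha\le0$ then $\rho_*=\infty$, and stars exist at all central pressures. The loss of convergence found for this sign in~\cite{IS} is therefore not caused by an absence of solutions, in agreement with the computations of~\cite{FA}.

If $\alpha>0$ then $f$ is convex, $\tau_*=1/(12\alpha)$ and $\rho_*=1/(24\alpha)$. Restoring the units, every equation of state admits a star of central pressure $p_c$ precisely when
\begin{align}
p_c\le\frac{c^4}{64\pi G\alpha}\,.
\label{quad}
\end{align}
For the polytrope used in~\cite{IS}, Theorem~\ref{th:no} shows that there are no stars at large central pressure, which that paper left open. For $\alpha=10\,(GM_\odot/c^2)^2$ the right-hand side of~(\ref{quad}) is about $2.8\times10^{35}\,{\rm dyn/cm^2}$. The breakdown reported in~\cite{LCZ} for this coupling occurs near $4.8\times10^{35}\,{\rm dyn/cm^2}$ for all four equations of state. This lies above the universal threshold, as it must, and within a factor of two of it.

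\subsection{The Born--Infeld model}

For $f=\beta(\sqrt{1+2T/\beta}-1)$, see~\cite{FF}, we find
\begin{align}
F=(1-4\tau/\beta)^{-1/2}\,,\qquad E=\tfrac12\beta(F-1)\,.
\end{align}
If $\beta>0$ then $\tau_*=\beta/4$ and $\rho_*=\infty$. Stars exist at every central pressure, and all of them satisfy $|T|<\beta/2$. If $\beta<0$ then $f$ is convex and $\rho_*=|\beta|/2$, so the sharp threshold is $p_c=3|\beta|/2$. In this case $f_T+2Tf_{TT}$ is positive for all $T\le0$. Positivity of this expression is thus not sufficient for the existence of stars.

\subsection{Solutions with $R'<0$}
\label{sec:throat}

From~(\ref{defs}) we have $R'=1-2\tau F/b$. If $f\ge Tf_T$, then $2\tau F\le2E<b$ and $R$ increases in every star of Theorem~\ref{th:yes}. For other models this can fail. Consider
\begin{align}
\phi=2\sqrt\tau\arctan\sqrt\tau-\ln(1+\tau)\,,
\end{align}
which is analytic at $\tau=0$ and gives $E=\ln(1+\tau)$ and $\tau F=\sqrt\tau\arctan\sqrt\tau$. Here $\rho_*=\infty$, so a fixed bag model has stars for all $p_c$.

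Condition~(\ref{large}) holds with $k=1$ and $E_0=p_c/86$. By Section~\ref{sec:obs}, each star contains a sphere on which $E=p_c/86$. There $\tau F$ is exponentially large in $p_c$, while $b$ grows at most linearly by~(\ref{D}). For large $p_c$ these stars therefore contain a region where the area of the spheres decreases outwards, although they are regular and asymptotically flat. An integration in the areal radius would stop at the boundary of this region.

\section{Conclusions}

We have shown that the existence of relativistic stars in $f(T)$ gravity is governed by the limiting density $\rho_*$ of the Friedmann equation. If it is infinite, the situation is the same as in general relativity: each equation of state and central pressure determine one star, of finite radius and positive mass. If it is finite, the torsion of a dense and stiff enough core leaves the regular range before the surface is reached. The largest central pressure up to which all equations of state admit stars lies between $\frac12(3+\sqrt5)\rho_*\approx2.618\rho_*$ and $3\rho_*$ for every $f$, and equals $3\rho_*$ for convex $f$.

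These statements concern the tetrad~(\ref{tetrad}). Boosted or rotated tetrads with constant $T$, for which the equations reduce to those of general relativity~\cite{FF2,TB}, form a separate class. Models with $f(0)\ne0$, or with $f$ not twice continuously differentiable at $T=0$, are not covered. For an individual equation of state we have bounded the critical pressure from both sides but not determined it, and we have not addressed stability.

\end{document}
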